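\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\ppsum}{\sideset{}{''}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A secondary term for all moments of class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41, 11M20, 11L40}

\begin{abstract}
Gauss predicted that the sum of the class numbers of definite binary quadratic
forms has a negative second main term. For the sum of their $k$-th powers, work of
Barban, Wolke, Lavrik, and Jutila gives the leading term with an error
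$O(X^{(k+1)/2+\epsilon})$. We show that this exponent is sharp for every $k$, by
finding the secondary term and proving the resulting formula with a further power
saving. We do the same for class numbers of indefinite forms weighted by
regulators, and for shifted convolutions of arbitrary powers of either sequence.
The secondary term comes from the frequencies of square index after Poisson
summation.
\end{abstract}

\maketitle

\section{Introduction}

The model for our results is a formula of Gauss. For a non-square integer $n$, let
$h(4n)$ be the number of proper classes of primitive binary quadratic forms of
discriminant $4n$ (positive definite if $n<0$). For $n>0$ let
$\varepsilon_{4n}=t+u\sqrt n$, where $(t,u)$ is the least positive solution of
$t^2-nu^2=1$. Gauss \cite[Art.~302]{Gauss} predicted both main terms in
\begin{equation}\label{eq:gauss}
 \sum_{n\le X}h(-4n)=\frac{4\pi}{21\zeta(3)}X^{\frac32}-\frac{2}{\pi^2}X+O(X^{\theta}).
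\end{equation}
For indefinite forms, the work of Siegel \cite{Siegel} and Shintani
\cite{Shintani} gives
\begin{equation}\label{eq:siegel}
 \psum_{n\le X}h(4n)\log\varepsilon_{4n}
 =\frac{4\pi^2}{21\zeta(3)}X^{\frac32}-\frac4{\pi^2}X(\log X+C)+O(X^\theta).
\end{equation}
A prime on a sum will always mean that squares are omitted. The exponent $\theta$
has been lowered many times (see \cite{CI,CU}), most recently to
$\frac{55}{84}+\epsilon$ by Jia, Luo, Song, and Xiong \cite{JLSX}.

Barban \cite{Barban} found the leading term, of order $X^{k/2+1}$, in the $k$-th
moment of $h(-4n)$. Wolke \cite{Wolke}, Lavrik \cite{Lavrik}, and Jutila
\cite{Jutila} reduced the error to $O(X^{(k+1)/2+\epsilon})$. For $k=1$ this is
the size of the second term in \eqref{eq:gauss}. For general $k$ it has, to our
knowledge, remained open whether the exponent is sharp and whether there is a
second term. We answer both questions. Define
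\[
 b_k:=\prod_{p>2}\left(1-\frac1p+\frac1p\Big(1-\frac1p\Big)^k\right).
\]

\begin{theorem}\label{thm:moments}
For each integer $k\geq1$ there are constants $a_k^\pm>0$ and polynomials $P_k^\pm$
such that
\begin{align*}
 \sum_{n\le X}h(-4n)^k
 &=a_k^-X^{\frac k2+1}+X^{\frac{k+1}2}P_k^-(\log X)
   +O\Big(X^{\frac{k+1}2-\frac1{8k+12}+\epsilon}\Big),\\
 \psum_{n\le X}\big(h(4n)\log\varepsilon_{4n}\big)^k
 &=a_k^+X^{\frac k2+1}+X^{\frac{k+1}2}P_k^+(\log X)
   +O\Big(X^{\frac{k+1}2-\frac1{8k+12}+\epsilon}\Big).
\end{align*}
The leading terms of $P_k^-(t)$ and $P_k^+(t)$ are respectively
\[
 -\frac{b_k}{2\pi^{k-1}(k+1)(k-1)!}\,t^{k-1}
 \qquad\text{and}\qquad -\frac{b_k}{(k+1)!}\,t^k.
\]
\end{theorem}

Since $b_1=8/\pi^2$, the case $k=1$ recovers the coefficients in \eqref{eq:gauss}
and \eqref{eq:siegel}, with a weaker error term than is known there.

Shifted convolutions of class numbers have been studied for negative discriminants
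by Kumaraswamy \cite{Kum} and Walker \cite{Walker}. Walker applied spectral theory
to Zagier's harmonic Maass form of weight $3/2$, and obtained an error
$O(X^{5/3+\epsilon})$ for a product of two Hurwitz class numbers. Our second result
covers discriminants of both signs, and arbitrary powers. Write
$\mathfrak h(n):=h(4n)$ if $n<0$, and $\mathfrak h(n):=h(4n)\log\varepsilon_{4n}$
if $n>0$. A double prime indicates that neither $n$ nor $n+\ell$ is a square.

\begin{theorem}\label{thm:shift}
Fix integers $j,k\ge1$ and $\ell\neq0$, and a sign $\pm$. There are constants
$a>0$ and $\delta=\delta(j,k)>0$ and a polynomial $P$ such that
\[
 \ppsum_{0<\pm n\le X}\mathfrak h(n)^k\,\mathfrak h(n+\ell)^j
 =aX^{\frac{j+k}2+1}+X^{\frac{j+k+1}2}P(\log X)+O\Big(X^{\frac{j+k+1}2-\delta}\Big).
\]
The degree of $P$ is $\max(j,k)$ for the sign $+$ and $\max(j,k)-1$ for the sign
$-$. Its leading coefficient is negative.
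\end{theorem}

By Dirichlet's formula these are statements about moments of $L(1,\chi_{4n})$.
Secondary terms of this size are suggested by the conjectures of \cite{CFKRS} and
\cite{DGH}, in which they arise by applying the functional equation to one factor.
The multiple Dirichlet series of \cite{DGH} are known to continue to the whole
space only for $k\le3$. Conrey and Rodgers \cite{CR} detected the corresponding
terms for long Dirichlet polynomials near the central point, assuming the Lindel\"of
hypothesis. Our results are unconditional.

We use Poisson summation in the form given by Soundararajan \cite{Sound}, who also
showed that the square frequencies can produce main terms. To reach them for every
$k$, we must truncate the series for $L(1,\chi_{4n})^k$ just beyond length $X$, with
a total error smaller than $X^{1/2}$. Applied to the tail as a whole, Heath-Brown's
quadratic large sieve \cite{HB} gives only $X^{1/2+\epsilon}$. We gain a power of $X$ by
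splitting off the longest variable and applying the sieve to the two factors
separately. For Theorem~\ref{thm:shift} we also need the bounds of Duke,
Friedlander, and Iwaniec \cite{DFI} for Kloosterman fractions.

Section~\ref{sec:results} states a more precise result, Theorem~\ref{thm:main},
which allows a periodic weight. In Section~\ref{sec:def} we pass to a smooth,
truncated sum. Its frequencies of non-square and of square index are treated in
Sections~\ref{sec:nonsquare} and \ref{sec:square}. Theorem~\ref{thm:shift} is
proved in Section~\ref{sec:shift}. We have not tried to optimize the exponents.

\section{A secondary term for the moments of $L(1,\chi)$}\label{sec:results}

For odd primes $p$ and non-square $n$ put
\[
 L_p(n):=\left(1-\pfrac np\frac1p\right)^{-1},\qquad
 L(n):=L(1,\chi_{4n})=\prod_{p>2}L_p(n).
\]
We use the first definition for all $n$. The class number formula reads
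\begin{equation}\label{eq:dirichlet}
 \mathfrak h(n)=\tfrac2\pi\sqrt{|n|}\,L(n)\quad(n<-1),\qquad
 \mathfrak h(n)=2\sqrt n\,L(n)\quad(n>0).
\end{equation}
Define
\[
 g_\pm(s):=(2\pi)^{s-1}\Gamma(1-s)\left(\sin\frac{\pi s}2\pm\cos\frac{\pi s}2\right),
 \qquad \Lambda_\pm(s):=g_\pm(s)\zeta(2-2s).
\]
In the strip $0<\re s<1$ the function $\Lambda_-$ is holomorphic, and $\Lambda_+$
has only a simple pole at $s=\frac12$. We have
\begin{equation}\label{eq:lambda}
 \Lambda_-(\tfrac12)=-\frac\pi4,\qquad \Res_{s=\frac12}\Lambda_+(s)=-\frac12.
\end{equation}
The secondary term involves the local weights
\[
 \omega_p(n,s):=1+\pfrac np\frac{p^{\frac12-s}-p^{s-\frac32}}{1-p^{-1}}.
\]
Note that $\omega_p(n,\frac12)$ is the number of square roots of $n$ modulo $p$.

Let $r$ be odd and squarefree, and let $\phi$ be a function on $\Z/r\Z$. For
$\frac12<\re s<1$ set
\[
 Z_k(s,\phi):=\Bigg(\frac1r\sum_{n\bmod r}\phi(n)\prod_{p\mid r}\omega_p(n,s)L_p(n)^k\Bigg)
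 \prod_{p\nmid2r}\Bigg(\frac1p\sum_{n\bmod p}\omega_p(n,s)L_p(n)^k\Bigg).
\]
Let $c_k(\phi)$ be the same expression with every $\omega_p$ replaced by $1$. For
$0<\re s<1$ the factor at $p\nmid 2r$ is $1+kp^{-s-1/2}+O(p^{-3/2})$. Hence
\[
 Z_k(s,\phi)=\zeta(s+\tfrac12)^kH_k(s,\phi),
\]
where $H_k(s,\phi)$ is holomorphic in that strip.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\delta_k:=1/(8k+12)$. There is a constant $A=A(k)$ such that, if
$|\phi|\le1$ and $X\geq1$, then
\[
 \psum_{0<\pm n\le X}\phi(n)L(n)^k=c_k(\phi)X
 +\Res_{s=\frac12}\left(\Lambda_\pm(s)Z_k(s,\phi)\frac{X^s}s\right)
 +O_{k,\epsilon}\big(r^AX^{\frac12-\delta_k+\epsilon}\big).
\]
\end{theorem}

Take $r=1$ and $\phi=1$, so that $H_k(\frac12,1)=2^{-k}b_k$. Partial summation
against $|n|^{k/2}$ replaces $X^s/s$ by $X^{s+k/2}/(s+k/2)$. Thus
Theorem~\ref{thm:moments} is a consequence of Theorem~\ref{thm:main},
\eqref{eq:dirichlet}, and \eqref{eq:lambda}.

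\section{Definition of the smoothed sum}\label{sec:def}

In Sections~\ref{sec:def}--\ref{sec:square} implied constants may depend on $k$
and $\epsilon$, and may contain a factor $r^{A}$. The value of $\epsilon$ may vary
from line to line. We write $e(x)=e^{2\pi ix}$, and $\tau_k$ is the $k$-fold
divisor function.

The constant function and the Dirichlet characters modulo $p$ form a basis for the
functions on $\Z/p\Z$. So $\phi\prod_{p\mid r}L_p^k$ is a combination, with
coefficients $O(1)$, of at most $r$ characters $\psi$ with moduli dividing $r$. It
therefore suffices to prove Theorem~\ref{thm:main} when
\[
 \phi(n)L(n)^k=\psi(n)L^*(n)^k,\qquad L^*(n):=\prod_{p\nmid2r}L_p(n).
\]
Denote the corresponding $c_k(\phi)$ and $Z_k(s,\phi)$ by $c$ and $Z(s)$. Both
vanish if $\psi$ is not real; in that case let $q$ be the modulus of $\psi$. If
$\psi$ is real, write it as a Jacobi symbol $\pfrac{\cdot}{q}$ with $q\mid r^2$.

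We may suppose that $X$ is large. Put
\[
 Y:=X^{1+\frac1k},\qquad T:=X^{\frac1{2k+3}},\qquad
 L_Y(n):=\sum_{(m,2r)=1}\frac{\tau_k(m)}m\pfrac nm\exp(-m/Y).
\]
Let $w$ be a smooth function which equals $1$ on $[1,2]$, vanishes outside
$[1-\frac1T,2+\frac1T]$, is monotone on the two remaining intervals, and satisfies
$w^{(i)}\ll_iT^i$. In vertical strips its Mellin transform satisfies
\begin{equation}\label{eq:w}
 \widetilde w(s)\ll_i(1+|s|)^{-1}(1+|s|/T)^{-i},\qquad
 \widetilde w(s)=\frac{2^s-1}s+O(T^{-1}).
\end{equation}
Define
\[
 S:=\sum_{n\in\Z}w(\pm n/X)\psi(n)L_Y(n),
\]
and let $S_\square$ be the part of this sum in which $n$ is a square. The aim of
this section is the following comparison.

\begin{proposition}\label{prop:smooth}
We have
\[
 \psum_{X<\pm n\le2X}\psi(n)L^*(n)^k-cX
 =S-S_\square-c\,\widetilde w(1)X+O\big(X^{\frac12-\delta_k+\epsilon}\big).
\]
\end{proposition}

Heath-Brown's large sieve \cite[Corollary~2]{HB} states that, if $\chi$ runs over
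the real primitive characters of conductor at most $Q$, then
\begin{equation}\label{eq:HB}
 \sum_\chi\Big|\sum_{n\le N}a_n\chi(n)\Big|^2
 \ll(QN)^\epsilon(Q+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|.
\end{equation}
For a smooth function $V$ supported on $[\frac12,2]$ and for $M\geq1$, let
\begin{equation}\label{eq:AM}
 A_M(n):=\sum_{(m,2r)=1}\frac{\tau_k(m)}m\pfrac nmV\pfrac mM.
\end{equation}
The next lemma will be proved after the proposition.

\begin{lemma}\label{lem:sieve}
Let $b$ and $\nu$ be positive integers, and let $n_0\neq1$ run over the squarefree
integers with $|n_0|\le X_0$. Then, uniformly for $V$ with bounded derivatives,
\begin{align}
 \sum_{n_0}|A_M(n_0b^2)|^{2\nu}&\ll_\nu(X_0M)^\epsilon\big(1+X_0M^{-\nu}\big),
   \label{eq:L2}\\
 \sum_{n_0}|A_M(n_0b^2)|&\ll(bX_0M)^\epsilon
   \big(X_0M^{-\frac12}+X_0^{\frac12}M^{-\frac1{2k}}\big).\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
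Summing \eqref{eq:L1} over $b$, with $X_0=3X/b^2$, gives
\begin{equation}\label{eq:L1all}
 \psum_{|n|\le3X}|A_M(n)|\ll(XM)^\epsilon\big(XM^{-\frac12}+X^{\frac12}M^{-\frac1{2k}}\big).
\end{equation}
Choose $V$ so that $\sum_MV(m/M)=1$ for $m\geq1$, where $M$ runs over
$1,2,4,\dots$. By \eqref{eq:L1} and Abel's limit theorem we have
$L^*(n)^k=\sum_MA_M(n)$ for non-square $n$. The difference $L^*(n)^k-L_Y(n)$ is the
same series with $V(x)$ replaced by $V(x)(1-\exp(-xM/Y))$. This function and its
derivatives are $O(\min(1,M/Y))$, so
\[
 \psum_{|n|\le3X}|L^*(n)^k-L_Y(n)|
 \ll X^\epsilon\big(XY^{-\frac12}+X^{\frac12}Y^{-\frac1{2k}}\big)
 \ll X^{\frac12-\frac1{2k}+\epsilon}.
\]
Only square $m$ contribute to the mean value $c_Y$ of $\psi L_Y$. Thus
\begin{equation}\label{eq:cY}
 c_Y=c+O(Y^{-\frac12+\epsilon}).
\end{equation}

It remains to account for the smoothing. Let $K:=X/T$, and let $v$ be a bounded
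monotone weight on an interval of length $K$ on which $|n|\asymp X$. The interval
contains $O(X^{1/2}/T)$ squares. Since $(KX)^{1/4}=X^{1/2-\delta_k}$, it is enough
to show that
\begin{equation}\label{eq:short}
 \sum_nv(n)\psi(n)L_Y(n)=c_Y\int v(x)\,dx+O\big(X^\epsilon(KX)^{\frac14}\big).
\end{equation}
We may discard the terms with $m>X^3$. Write $m=m_0m_1^2$ with $m_0$ squarefree.
The terms with $m_0=1$ give the main term, with an error $O(X^\epsilon)$.

Now fix $m_1$ and consider $M_0<m_0\le2M_0$. Each sum over $n$ is
$O(X^\epsilon M_0^{1/2})$ by the P\'olya--Vinogradov inequality. To apply
\eqref{eq:HB} we count the pairs $n,n'$ in the interval with $nn'=\square$. If
$n=n_0b^2$ with $n_0$ squarefree, there are $O(1+bK/X)$ choices for $n'$. So the
number of pairs is
\[
 \ll K+\frac KX\sum_{b\ll\sqrt X}b\Big(\frac K{b^2}+1\Big)\ll K\log X.
\]
By Cauchy's inequality, the range in question contributes
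\[
 \ll\frac{X^\epsilon}{m_1^2}\min\Big(M_0^{\frac12},\,K^{\frac12}(1+X/M_0)^{\frac12}\Big)
 \ll\frac{X^\epsilon}{m_1^2}(KX)^{\frac14}.
\]
Summing over $m_1$ and $M_0$ proves \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
For $(m,2b)=1$ the symbol $\pfrac{n_0b^2}m$ is the value at $m$ of the primitive
character of $\Q(\sqrt{n_0})$. The power $A_M^\nu$ is a character sum over
$m\asymp M^\nu$ with coefficients $O(M^{-\nu+\epsilon})$, and
$O(M^{\nu+\epsilon})$ pairs of such $m$ have square product. So \eqref{eq:L2}
follows from \eqref{eq:HB}.

For \eqref{eq:L1}, write $m=m_1\cdots m_k$, restrict each $m_i$ to a dyadic range
$m_i\asymp M_i$, and separate the variables in $V$ by Mellin inversion. We may
assume that $M_1$ is the largest of the $M_i$, so that $M_1\gg M^{1/k}$. We obtain
integrals over $t$, against a rapidly decaying function, of products $U_1U_2$. Here
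$U_1$ is the sum of $\pfrac{n_0b^2}{m_1}m_1^{-1-it}$ over $m_1$, and $U_2$ is the
sum over the other variables. As above,
\[
 \sum_{n_0}|U_1|^2\ll(X_0M)^\epsilon\Big(1+\frac{X_0}{M_1}\Big),\qquad
 \sum_{n_0}|U_2|^2\ll(X_0M)^\epsilon\Big(1+\frac{X_0M_1}{M}\Big).
\]
The P\'olya--Vinogradov inequality also gives
$U_1\ll(1+|t|)(bX_0)^\epsilon X_0^{1/2}/M_1$. Using this when $M_1>X_0$, we find in
all cases that
\[
 \sum_{n_0}|U_1|^2\ll(1+|t|)^2(bX_0M)^\epsilon\frac{X_0}{M_1}.
\]
Cauchy's inequality now gives \eqref{eq:L1}.
\end{proof}

\section{Poisson summation and the terms of non-square index}\label{sec:nonsquare}

For odd $m$ let $\iota_m=1$ or $i$ according as $m\equiv1$ or $3\pmod4$, and define
$G_a(m)$ by
\[
 \sum_{n\bmod m}\pfrac nme\pfrac{an}m=\iota_mG_a(m).
\]
By \cite[Lemma~2.3]{Sound}, $G_a(m)$ is multiplicative in $m$. If $p^\alpha\|a$
(with $\alpha=\infty$ for $a=0$) and $\beta\geq1$, then
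\begin{equation}\label{eq:G}
 G_a(p^\beta)=\begin{cases}
  p^\beta-p^{\beta-1}&\text{if $\beta\le\alpha$ is even},\\
  -p^\alpha&\text{if $\beta=\alpha+1$ is even},\\
  \pfrac{ap^{-\alpha}}pp^{\alpha+\frac12}&\text{if $\beta=\alpha+1$ is odd},\\
  0&\text{otherwise}.
 \end{cases}
\end{equation}

Suppose first that $\psi=\pfrac\cdot q$. We have
$\iota_m=\frac{1+i}2+\pfrac{-1}m\frac{1-i}2$ and $G_{-a}(m)=\pfrac{-1}mG_a(m)$.
Poisson summation therefore gives, as in \cite[Lemma~2.6]{Sound},
\[
 \sum_nw\Big(\pm\frac nX\Big)\pfrac n{qm}=\frac X{qm}\sum_{a\in\Z}G_a(qm)
 \int_0^\infty w(x)\,(\cos\pm\sin)\pfrac{2\pi aXx}{qm}dx.
\]
Accordingly $S=\sum_aS_a$, with $S_0=c_Y\widetilde w(1)X$. For $y>0$ and
$\sigma<1$ we have
\[
 \int_0^\infty w(x)(\cos\pm\sin)(2\pi yx)\,dx
 =\frac1{2\pi i}\int_{(\sigma)}\widetilde w(s)g_\pm(s)y^{s-1}\,ds.
\]
Writing $\exp(-m/Y)$ as a Mellin integral as well, we obtain for $a\neq0$
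\begin{equation}\label{eq:Sa}
 S_a=\frac1{(2\pi i)^2}\iint\Gamma(z)Y^z\,\widetilde w(s)X^s\,g_{\pm\sgn a}(s)\,
 |a|^{s-1}\frac{G_a(q)}{q^s}D_a(s+z+\tfrac12)\,ds\,dz.
\end{equation}
The lines of integration satisfy $\re s<1$, $\re z>0$, and $\re(s+z)>\frac12$, and
\[
 D_a(u):=\sum_{(m,2r)=1}\frac{\tau_k(m)G_a(m)}{m^{u+1/2}}.
\]

By \eqref{eq:G}, the Euler factor of $D_a(u)$ at $p\nmid2ar$ is
$1+k\pfrac app^{-u}$. It follows that for $\re u\geq\frac12+\epsilon$ the series
$D_a(u)$ is $L(u,\chi_{4a})^k$ times a holomorphic function of size $|a|^{o(1)}$.
If $a$ is not a square there is no pole, and the convexity bound gives
\[
 D_a(u)\ll\big(|a|(1+|u|)\big)^{\frac k4}\qquad\text{for }\re u\geq\tfrac12+\epsilon.
\]
For these $a$ we take $\re s=-\frac k4-\epsilon$ and move the other line to
$\re z=\frac k4+2\epsilon$. The sum over $a$ then converges absolutely. Using
\eqref{eq:w} and Stirling's bound $g_\pm(s)\ll(1+|s|)^{1/2-\re s}$, we find that
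\begin{equation}\label{eq:nonsquare}
 \sum_{a\neq\square}S_a\ll X^\epsilon(Y/X)^{\frac k4}T^{\frac{k+1}2}
 =X^{\frac12-\delta_k+\epsilon}.
\end{equation}

Suppose now that $\psi$ is not real. The Gauss sum of $\psi\pfrac\cdot m$ at the
frequency $a$ is
\[
 \psi(m)\pfrac qm\iota_mG_a(m)\sum_{n\bmod q}\psi(n)e\pfrac{an}q,
\]
which vanishes for $a=0$. The factor $\psi(m)\pfrac qm\iota_m$ is a combination of
two non-real characters modulo $4q$. So we get \eqref{eq:Sa} again, with
combinations of $g_+$ and $g_-$, and with $D_a$ twisted by these characters. The
twisted series have no poles for any $a$, and the proof of \eqref{eq:nonsquare}
shows that $S\ll X^{1/2-\delta_k+\epsilon}$. Also $S_\square\ll X^\epsilon$,
because $\psi^2$ is not principal. With Proposition~\ref{prop:smooth}, summed over
dyadic ranges, this proves Theorem~\ref{thm:main} for non-real $\psi$.

\section{The terms of square index and the proof of Theorem~\ref{thm:main}}
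\label{sec:square}

Let $\psi=\pfrac\cdot q$. In the indefinite case there are now two kinds of square
terms: the frequencies $a=b^2$, and the sum $S_\square$ over square discriminants.
Each is of size at least $X^{1/2}$ and depends on $Y$. The main term of their
difference does not depend on $Y$.

\begin{proposition}\label{prop:square}
We have
\[
 \sum_{b\geq1}S_{b^2}-S_\square
 =\Res_{s=\frac12}\big(\Lambda_\pm(s)Z(s)\widetilde w(s)X^s\big)
 +O\big(X^{\frac12-\delta_k+\epsilon}\big).
\]
\end{proposition}

\begin{proof}
Let $\re s<\frac12$. For odd $p$, \eqref{eq:G} gives
\[
 (1-p^{2s-2})\sum_{t\geq0}p^{t(2s-2)}\frac{G_{p^{2t}}(p^\beta)}{p^{\beta s}}
 =\begin{cases}1&\text{if }\beta=0,\\
  1-p^{-1}&\text{if $\beta>0$ is even},\\
  p^{\frac12-s}-p^{s-\frac32}&\text{if $\beta$ is odd}.\end{cases}
\]
In each case the right side equals
$\frac1p\sum_{n\bmod p}\omega_p(n,s)\pfrac n{p^\beta}$. Moreover $G_{b^2}(p^\beta)$
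depends on $b$ only through the power of $p$ which divides it. By multiplicativity,
\[
 \sum_{b\geq1}b^{2s-2}\frac{G_{b^2}(q)}{q^s}D_{b^2}(s+z+\tfrac12)=\zeta(2-2s)Z(z,s),
\]
where
\[
 Z(z,s):=\prod_{p^\beta\|q}\Bigg(\frac1p\sum_{n\bmod p}\omega_p(n,s)\pfrac n{p^\beta}\Bigg)
 \prod_{p\nmid2r}\Bigg(\frac1p\sum_{n\bmod p}
 \frac{\omega_p(n,s)}{\big(1-\pfrac npp^{-1-z}\big)^{k}}\Bigg).
\]
In particular $Z(0,s)=Z(s)$. Consider the region $0<\re s<1$, $\re z>-\frac12$,
$\re(s+z)>0$. There the factor at $p\nmid2r$ is
\[
 1+kp^{-\frac12-s-z}
 +O\big(p^{\re(s-z)-\frac52}+p^{-2-2\re z}+p^{-\frac52-\re(s+3z)}\big).
\]
So $Z(z,s)$ is $\zeta(s+z+\frac12)^k$ times an absolutely convergent product. From
\eqref{eq:Sa},
\begin{equation}\label{eq:double}
 \sum_{b\geq1}S_{b^2}=\frac1{(2\pi i)^2}\int_{(1)}\int_{(\frac14)}
 \Gamma(z)Y^z\,\widetilde w(s)X^s\Lambda_\pm(s)Z(z,s)\,ds\,dz.
\end{equation}

We first move the line of $s$ to $\re s=1-\epsilon$. For the sign $-$ no pole is
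crossed, and $S_\square=0$. For the sign $+$, \eqref{eq:lambda} shows that the pole
at $s=\frac12$ contributes
\[
 \tfrac12\widetilde w(\tfrac12)X^{\frac12}\sum_{(m,2r)=1}\frac{\tau_k(m)}m\exp(-m/Y)
 \prod_{p\mid qm}\Big(1-\frac1p\Big).
\]
This equals $S_\square+O(X^\epsilon)$, since M\"obius inversion gives
\[
 \sum_{\substack{t\geq1\\(t,qm)=1}}w(t^2/X)
 =\tfrac12\widetilde w(\tfrac12)X^{\frac12}\prod_{p\mid qm}\Big(1-\frac1p\Big)
 +O(\tau_2(qm)).
\]

Next we move the line of $z$ to $\re z=-\frac12+2\epsilon$. We still have
$\re(s+z)>\frac12$, so the only pole crossed is that of $\Gamma(z)$ at $z=0$. Since
$\Lambda_\pm(s)\ll(1+|s|)^\epsilon$ on $\re s=1-\epsilon$, the new double integral is
$O(X^{1+\epsilon}Y^{-1/2})=O(X^{1/2-1/(2k)+\epsilon})$. The residue is
\[
 \frac1{2\pi i}\int_{(1-\epsilon)}\Lambda_\pm(s)Z(s)\widetilde w(s)X^s\,ds.
\]
Finally we move this line to $\re s=\epsilon$. This produces the stated residue and
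an error $O(X^\epsilon T^{1/2+k/4})=O(X^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only real $\psi$ remain. Combine Propositions~\ref{prop:smooth} and
\ref{prop:square} with \eqref{eq:cY}, \eqref{eq:nonsquare}, and the second estimate
in \eqref{eq:w}. This gives
\[
 \psum_{X<\pm n\le2X}\psi(n)L^*(n)^k=cX
 +\Res_{s=\frac12}\left(\Lambda_\pm(s)Z(s)\frac{(2X)^s-X^s}s\right)
 +O\big(X^{\frac12-\delta_k+\epsilon}\big).
\]
Now sum over dyadic ranges.
\end{proof}

\section{Shifted convolutions}\label{sec:shift}

Fix $j,k\geq1$ and $\ell\neq0$. Implied constants may depend on these, and no
longer hide any power of a modulus. Define
\[
 Z_{k,j,\ell}(s):=\prod_{p>2}\Bigg(\frac1p\sum_{n\bmod p}
 \omega_p(n,s)L_p(n)^kL_p(n+\ell)^j\Bigg),
\]
and let $c_{k,j,\ell}>0$ be the same product with $\omega_p$ replaced by $1$.

For odd $m$ put $\phi_m(n):=\pfrac{n+\ell}m$, which is periodic modulo the radical
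of $m$. Let $m_0$ be the squarefree part of $m$. If $p\nmid\ell$, the sum of
$\pfrac{n+\ell}p\pfrac n{p^\beta}$ over $n\bmod p$ is $O(1)$ for $\beta=0,1,2$.
It follows that
\begin{equation}\label{eq:Hm}
 H_k(s,\phi_m)\ll m^\epsilon m_0^{-\frac34}\qquad\text{for }|s-\tfrac12|\le\tfrac14.
\end{equation}
Consequently
\begin{equation}\label{eq:Zsum}
 Z_{k,j,\ell}(s)=\zeta(s+\tfrac12)^k\sum_{m\text{ odd}}\frac{\tau_j(m)}mH_k(s,\phi_m),
\end{equation}
and on this disc the terms with $m>R$ contribute $O(R^{-1/3})$ to the series. At
$s=\frac12$ the series is an absolutely convergent product of positive factors. So
$Z_{k,j,\ell}$ has a pole of order $k$ there, with positive leading coefficient. By
\eqref{eq:dirichlet}, \eqref{eq:lambda}, and partial summation,
Theorem~\ref{thm:shift} follows from the next result.

\begin{theorem}\label{thm:corr}
For some $\delta=\delta(j,k)>0$ we have
\begin{multline*}
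 \ppsum_{0<\pm n\le X}L(n)^kL(n+\ell)^j=c_{k,j,\ell}X\\
 +\Res_{s=\frac12}\left(\Lambda_\pm(s)\big(Z_{k,j,\ell}(s)+Z_{j,k,-\ell}(s)\big)
 \frac{X^s}s\right)+O\big(X^{\frac12-\delta}\big).
\end{multline*}
\end{theorem}

Let $I$ be the set of $n$ with $X<\pm n\le2X$. We call a quantity
\emph{negligible} if it is $O(X^{1/2-\delta})$ for some $\delta(j,k)>0$. Put
$R:=X^\rho$, where $\rho>0$ is small in terms of $j$ and $k$, and let $\eta>0$ be
small in terms of $\rho$, $j$, and $k$. In this section we take $T:=X^{24\eta}$ in
the definition of $w$.

Let $A_M(n)$ be given by \eqref{eq:AM}, with $r=1$ and with the partition of unity
chosen above. Define $B_N(n)$ in the same way, with $j$ and $n+\ell$ in place of
$k$ and $n$. Both functions are periodic. The mean value of
$\pfrac nm\pfrac{n+\ell}{m'}$ vanishes unless $mm'$ is powerful. So the mean values
$\langle A_MB_N\rangle$ satisfy
\begin{equation}\label{eq:mean}
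 \langle A_MB_N\rangle\ll(MN)^{-\frac12+\epsilon},\qquad
 \sum_{M,N}\langle A_MB_N\rangle=c_{k,j,\ell}.
\end{equation}
The key point is that no secondary term arises when both $M$ and $N$ are large.

\begin{proposition}\label{prop:long}
The following sum over powers of $2$ is negligible:
\[
 \sum_{M,N\geq R}\Big|\ppsum_{n\in I}A_M(n)B_N(n)-X\langle A_MB_N\rangle\Big|.
\]
\end{proposition}

We need some consequences of Lemma~\ref{lem:sieve}. On the non-squares
$|n|\le3X$ write $A_M=A_M^\sharp+A_M^\flat$. Here $A_M^\sharp$ is the restriction
of $A_M$ to those $n=n_0b^2$, with $n_0$ squarefree, for which
\[
 b\le b_M:=X^{\eta/4}(1+X/M)^{\frac12}.
\]

\begin{lemma}\label{lem:split}
Let $R\le M\le X^2$. The following hold, and likewise for $B_M$.
\begin{enumerate}
\item $\sum|A_M^\flat(n)|$ is negligible.
\item $\sum|A_M^\sharp(n)|^2\ll X^{\eta/4+\epsilon}(1+X/M)$.
\item The sum of $|A_M(n)|$ over any $O(X^{1/2})$ non-squares $|n|\le 3X$ is
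negligible.
\item If $M^2\le X^{1+\eta}$, then the sum of $|A_M^\sharp(n)|^2$ over an interval
of length $X/T$ is $O(X^{1+\eta}M^{-1}T^{-1/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq:L1} over $b>b_M$ gives
$X^{1/2+\epsilon}(X^{-\eta/4}+R^{-1/(2k)})$, which proves (1). Summing
\eqref{eq:L2} over $b\le b_M$ gives
\[
 \sum|A_M^\sharp(n)|^{2\nu}\ll X^\epsilon(b_M+XM^{-\nu}).
\]
The case $\nu=1$ is (2). For a fixed $\nu\geq1/\rho$ the right side is negligible,
so (3) follows from (1) and H\"older's inequality.

In (4), the terms with $b>T^{1/3}$ contribute
$O(X^\epsilon(b_M+XM^{-1}T^{-1/3}))$ by \eqref{eq:L2} with $\nu=1$. This is
acceptable since $X/M\geq X^{1/3}$. By Cauchy's inequality and \eqref{eq:L2} with
$\nu=2$, the remaining terms contribute
\[
 \ll X^\epsilon(X/T)^{\frac12}\big(T^{\frac13}+XM^{-2}\big)^{\frac12}
 \ll X^{1+\eta}M^{-1}T^{-\frac13}.\qedhere
\]
\end{proof}

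We also use the following consequence of \cite[Theorems~1 and 2]{DFI}. If
$0<|a|\le M_1M_2$, then for arbitrary coefficients supported on $m_i\asymp M_i$ we
have
\begin{equation}\label{eq:DFI}
 \sum_{(m_1,m_2)=1}\alpha_{m_1}\beta_{m_2}\,e\pfrac{a\overline{m_1}}{m_2}
 \ll\|\alpha\|_2\|\beta\|_2(M_1M_2)^{\frac12+\epsilon}\min(M_1,M_2)^{-\frac1{58}}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
By symmetry we may suppose that $N\le M$. The terms with $M>X^2$ are negligible in
total, by \eqref{eq:L1all}, \eqref{eq:mean}, and the bound $B_N\ll N^\epsilon$.
There are $O(\log^2X)$ other pairs, so we may treat them one at a time.

\emph{Case 1: $MN>X^{1+\eta}$.} Here $X\langle A_MB_N\rangle$ is negligible. By
parts (1) and (2) of Lemma~\ref{lem:split}, the sum over $n$ is, up to a negligible
quantity,
\[
 \ll X^{\frac\eta4+\epsilon}(1+X/M)^{\frac12}(1+X/N)^{\frac12}
 \ll X^{\frac12+\frac\eta4+\epsilon}\big(X^{-\frac\eta2}+R^{-\frac12}\big).
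\]
This is also negligible.

In the other two cases we may remove the double prime. Indeed, for large $X$ the
numbers $n$ and $n+\ell$ are not both squares. So Lemma~\ref{lem:split}(3) applies
to one factor, and the other factor is $O(X^\epsilon)$. We then have to sum
\[
 f(n):=\pfrac nm\pfrac{n+\ell}{m'},\qquad m\asymp M,\quad m'\asymp N.
\]
Write $m=g_1m_1$ and $m'=g_2m_2$, where $G:=g_1g_2$ is powerful, and $m_1m_2$ is
squarefree and prime to $G$. Let $g\le G^{1/2}$ be the radical of $G$. Then $f$ has
period $Q:=gm_1m_2$. By the Chinese remainder theorem and quadratic reciprocity,
\begin{equation}\label{eq:fhat}
 \widehat f(a):=\sum_{n\bmod Q}f(n)e\pfrac{an}Q
 =C(a\overline{m_1m_2})\,\iota_{m_1m_2}\sqrt{m_1m_2}\,\pfrac{ag}{m_1m_2}
 e\Big(-\frac{a\ell\,\overline{gm_1}}{m_2}\Big).
\end{equation}
Here $C$ is a function modulo $g$ which depends only on $g_1$, $g_2$, and $\ell$,
and $|C|\le g$. Whether $f$ is summed over $I$ or against $w(\pm n/X)$, the
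non-zero frequencies contribute $O(g\sqrt{m_1m_2}\log X)$. Their total contribution
for a given $G$ is therefore
\begin{equation}\label{eq:trivial}
 \ll X^\epsilon(MN)^{\frac12}G^{-1}.
\end{equation}

\emph{Case 2: $MN<X^{1-3\eta}$.} The zero frequency gives
$X\langle A_MB_N\rangle+O(1)$, and the sum of \eqref{eq:trivial} over powerful $G$
is negligible.

\emph{Case 3: $X^{1-3\eta}\le MN\le X^{1+\eta}$.} We replace the sum over $I$ by
the sum weighted with $w(\pm n/X)$. By parts (1), (2), and (4) of
Lemma~\ref{lem:split}, this changes it by a negligible quantity plus
\[
 O\Big(X^{1+\frac{3\eta}2}(MN)^{-\frac12}T^{-\frac16}\Big)=O\big(X^{\frac12-\eta}\big).
\]
Now apply Poisson summation. The zero frequency gives
$\widetilde w(1)X\langle A_MB_N\rangle$, which differs negligibly from
$X\langle A_MB_N\rangle$ by \eqref{eq:w} and \eqref{eq:mean}. The frequency
$a\neq0$ gives $XQ^{-1}\widehat f(a)\widehat w(\pm aX/Q)$, where $\widehat w$ is
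the Fourier transform. By \eqref{eq:trivial} we may assume that $G\le X^{4\eta}$.
By the decay of $\widehat w$ we may assume that $|a|\le X^{26\eta}$.

Fix $a$, $g_1$, $g_2$, and the classes of $m_1$ and $m_2$ modulo $4g$. There are
$X^{O(\eta)}$ choices. Separate $m_1$ from $m_2$ in $\widehat w(\pm aX/Q)$ by Mellin
inversion, at the cost of another factor $X^{O(\eta)}$. By \eqref{eq:fhat} we are
left with $X^{-1/2+O(\eta)}$ times a bilinear form of the type \eqref{eq:DFI}, with
bounded coefficients. Its variables are $gm_1$ and $m_2$, each of size at least
$RX^{-O(\eta)}$. The total is $O(X^{1/2+O(\eta)}R^{-1/58})$, which is negligible
when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Put $A(n):=L(n)^k$ and $B(n):=L(n+\ell)^j$. Write $A=A_<+A_\geq$, where
$A_<:=\sum_{M<R}A_M$, and decompose $B$ in the same way. Then
\[
 AB=AB_<+A_<B-A_<B_<+A_\geq B_\geq.
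\]
Keeping track of the excluded terms, and with $n\in I$ in every sum, we get
\begin{multline*}
 \ppsum AB=\sum_{n\neq\square}AB_<+\sum_{n+\ell\neq\square}A_<B-\sum A_<B_<
 +\ppsum A_\geq B_\geq\\
 -\sum_{n+\ell=\square}A_\geq B_<-\sum_{n=\square}A_<B_\geq.
\end{multline*}
The last two sums are negligible by Lemma~\ref{lem:split}(3) and \eqref{eq:L1all}.
The third sum is $X\langle A_<B_<\rangle+O(R^{2+\epsilon})$ by periodicity, and the
fourth is evaluated by Proposition~\ref{prop:long}.

To the first sum we apply Theorem~\ref{thm:main} with $\phi=\phi_m$ for each odd
$m\le2R$. The errors are negligible if $\rho$ is small enough. By \eqref{eq:Zsum}
and Cauchy's estimates, the secondary terms add up to
\[
 \Res_{s=\frac12}\left(\Lambda_\pm(s)Z_{k,j,\ell}(s)\frac{(2X)^s-X^s}s\right)
 +O\big(X^{\frac12+\epsilon}R^{-\frac13}\big).
\]
The second sum is treated in the same way in the variable $n+\ell$, and gives the
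term with $Z_{j,k,-\ell}$. By \eqref{eq:mean}, the terms proportional to $X$ in the
first four sums add up to $c_{k,j,\ell}X$. Summing over dyadic ranges completes the
proof.
\end{proof}

Our argument does not cover three or more distinct shifts. For these one would need
an analogue of \eqref{eq:DFI} with several moduli of comparable size.

\end{document}
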